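\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\seed}{\mathfrak S}
\newcommand{\width}{\operatorname{width}}
\newcommand{\height}{\operatorname{height}}

\title{Failure of the shape theorem for the Eden model with local weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c$ be a strictly positive function of the pattern of occupied sites in a finite window of $\Z^2$. We consider the version of the Eden model in which each site adjacent to the cluster is added at the rate that $c$ assigns to the pattern around it. When $c$ is increasing, subadditivity is available to produce a deterministic limit shape. We prove that without monotonicity there need not be one.

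More precisely, for each $\eta>0$ we construct such a rule, invariant under rotation by $\pi/2$, whose cluster started from a single site has asymptotic aspect ratio at most $\eta$ with probability at least $1/2-\eta$, and at least $1/\eta$ with the same probability. Both outcomes keep positive probability for every initial cluster and under every sufficiently small perturbation of the rates.

The proof bounds the growth of the cluster along lines of descent. A planar duality argument shows that fast outward growth can essentially only occur near the corners of its bounding box, and an induction over scales shows that two opposite corners can stay empty forever.

We end with some open problems.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
\label{sec-overview}

A \emph{cluster} is a finite, non-empty, connected subset $A$ of $\Z^2$. We write $\partial A$ for the set of sites outside $A$ with a nearest neighbor in $A$. A \emph{rule} is a bounded function $c(x,A)>0$, defined for clusters $A$ and sites $x\in\partial A$. It determines an increasing Markov process of clusters $\{A_t\}_{t\ge0}$, in which each $x\in\partial A_t$ is added at rate $c(x,A_t)$. Up to a time change, this amounts to sampling the next site from the boundary with probability proportional to $c$.

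We call a rule \emph{local} if there is an $R<\infty$ such that $c(x,A)$ is a function of $(A-x)\cap[-R,R]^2$. A local rule is translation invariant and takes finitely many values, so all of its rates lie between two positive constants.

The constant rule gives the site version of the \emph{Eden model}~\cite{eden}. By the shape theorem of Richardson~\cite{richardson} (see also~\cite{cox-durrett}), the sets $t^{-1}A_t$ then converge a.s.\ to a deterministic convex set. Shape theorems are known for many other growth processes which are \emph{monotone}, meaning that enlarging the cluster can only increase the rates; see, e.g., \cite{kesten-schonmann,gg-polygon,bdklo}. In such a process the cluster dominates a fresh copy started from any of its sites, and this is the source of the subadditivity on which the proofs rest.

This leaves the question of whether monotonicity is needed for the shape theorem or only for its proof. Does every local rule have a deterministic limit shape? In one dimension, shape theorems without monotonicity were obtained by Bezborodov, Di Persio and Krueger~\cite{bdk} for birth processes, and recently by Birkner, Callegaro and \v Cern\'y~\cite{bcc} for a broad class of finite-range particle systems. Much less is known in higher dimensions. For instance, Maillard and Penington~\cite{mp} show that a branching random walk with weak competition spreads approximately like the one without competition, but the existence of a speed for their model is listed as open in~\cite{bcc}.

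There is a natural reason to expect a positive answer. Since all rates are positive, any finite pattern can be grown on the boundary, and there are infinitely many opportunities for it to appear. A mode of growth which is faster in some direction should therefore eventually be nucleated and take over. We show that this reasoning is wrong and that the answer is negative, already in the plane.
\begin{itemize}
\item There is a local rule, invariant under rotation by $\pi/2$, for which the cluster started from one site becomes long and horizontal with probability close to $1/2$, and long and vertical with probability close to $1/2$.
\item No fine tuning is involved. Both outcomes have positive probability for every rule which is uniformly close to this one.
\end{itemize}
Precise statements are in Section~\ref{sec-results}. To our knowledge these are the first examples of local rules without a deterministic limit shape.

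Our rule superimposes two mechanisms on a very slow Eden growth. First, sharp convex corners act as \emph{tips}: a north-east corner advances east, a south-east corner south, a south-west corner west, and a north-west corner north. Second, concave corners are \emph{filled} at a much higher rate, by steps which run clockwise along the boundary. Suppose that the tips moving east and west are active, as in the left panel of Figure~\ref{fig}. The west-moving tip creates steps which climb the west side and blunt the north-west corner. A north-moving tip nucleated further to the east is overtaken by such steps and stops. The orientation of the cluster is thus stored in a macroscopic feature, namely that two opposite corners of its bounding box are empty, and local fluctuations do not erase it.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=.8]
\draw[fill=black!10] (0,0)--(5,0)--(6,1)--(1,1)--cycle;
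\draw[->,thick] (6,1)--(6.9,1);
\draw[->,thick] (0,0)--(-.9,0);
\begin{scope}[xshift=10.5cm,yshift=1.2cm]
\fill (0,0) circle (2pt) node[above]{$z$};
\draw (0,0)--(0,-.6)--(1,-.6)--(1,-1.2)--(2,-1.2)--(2,-2.6) node[right]{$\Gamma$};
\draw[dotted,thick] (-.6,1)--(-.6,1.7);
\draw[line width=2pt] (-.6,1)--(-.6,-1);
\draw[dashed,thick] (-.6,-1)--(-.6,-1.8)--(-.1,-1.4)--(-.1,-2.4)--(.4,-2)--(.4,-2.9) node[left]{$\gamma$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{Left panel:} A schematic picture of the horizontal state, with its two active tips. \textbf{Right panel:} The proof of Lemma~\ref{lem-screen}. A north-moving tip at $z$ requires the thick segment to be vacant. Going backward in time, we extend this segment by a vacant path $\gamma$ which cannot meet the line of descent $\Gamma$ of $z$. The resulting barrier confines the earlier cluster to its east.}
\label{fig}
\end{figure}

\begin{remark}
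The closest result we know of is due to Bubeck and Gwynne~\cite{bg}, who find weights for which the Eden cluster selects one of two opposite cones at random. Their weights are unbounded functions of the position, so the model is not translation invariant. Their proof, like the one in Section~\ref{sec-induction} below, is an induction over geometrically increasing scales which controls where the extremal growth takes place. Non-monotone \emph{deterministic} rules can behave very irregularly~\cite{gg-ca}, but there the difficulty caused by positive rates is absent. Since the boundary of a planar cluster is one-dimensional, our result is also related to memory in noisy one-dimensional systems, such as G\'acs's automaton~\cite{gacs} and the bridge model~\cite{efgm}. We use no results about these systems.
\end{remark}

\subsection{Basic notations}

Sites are written $z=(z_1,z_2)$, and sequences of sites are indexed by superscripts. We write $|z|=|z_1|+|z_2|$, and all distances are taken in this norm. Paths and connectedness refer to nearest neighbors. A site is \emph{vacant} at time $t$ if it is not in $A_t$. We let $\width(A)$ and $\height(A)$ be the diameters of the projections of $A$ to the first and second coordinate axes.

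A \emph{direction} is one of the four vectors $\pm e_1,\pm e_2$. Let $\rho(z)=(z_2,-z_1)$ be the clockwise rotation by $\pi/2$. Given a direction $e$, we use the local coordinates
\begin{equation}\label{eqn-local}
x[i,j]:=x+i\rho(e)+je .
\end{equation}
For $e=e_2$ this is just $x+(i,j)$. For $a\in\Z$ and a linear function $\ell$, we set
\[
\ell_a(z):=z_2-az_1,\qquad \Phi_t(\ell):=\max_{z\in A_t}\ell(z).
\]

Our construction has a single parameter $v\in(0,1)$. We fix
\begin{equation}\label{eqn-param}
J:=10^{12},\qquad K:=2J,\qquad M:=4K,\qquad \ep:=v^{5/2},\qquad H:=\lceil v^{-2}\rceil ,
\end{equation}
with no attempt at optimization. The letters $C,C_0,C_1,\dots$ denote absolute constants. In particular they do not depend on $v$, and $C$ may change from line to line. Throughout, $v$ is smaller than a suitable absolute constant, and the integer $n$ introduced below is large depending on $v$.

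\subsection{Tips and filling}

\begin{defn}\label{def-rule}
Let $A$ be a cluster, let $e$ be a direction, and let $x\notin A$ satisfy $x-e\in A$. In the coordinates~\eqref{eqn-local}, we say that $x$ is
\begin{itemize}
\item \emph{$e$-exposed} if $x[-H,j]\notin A$ for all $|j|\le MH$;
\item \emph{$e$-sheltered} if there is an $h\in\{1,\dots,K\}$ such that $x[1,0],x[1,1],\dots,x[1,h]\in A$, and either $h=K$ or $x[0,h]\in A$.
\end{itemize}
If $x-e\notin A$, then $x$ is neither $e$-exposed nor $e$-sheltered. We define
\begin{equation}\label{eqn-c0}
c_0(x,A):=\#\{e: x\text{ is $e$-sheltered}\}+v\cdot\#\{e: x\text{ is $e$-exposed}\}.
\end{equation}
\end{defn}

For example, let $e=e_2$ and let $x$ sit on top of an occupied site. Then $x$ is exposed if a long vertical segment at distance $H$ to its west is vacant. It is sheltered if there is a wall immediately to its east which either has height $K$ or ends in an overhang above $x$. The function $c_0$ has finite range and is invariant under $\rho$. Only its second term fails to be monotone.

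We will start the process from the parallelogram
\begin{equation}\label{eqn-seed}
\seed_n:=\{z\in\Z^2: |\ell_0(z)|\le b,\ |\ell_K(z)|\le b\},\qquad b:=K\lceil v^{7/4}n\rceil .
\end{equation}
Each row of $\seed_n$ is an interval which meets the vertical axis, so $\seed_n$ is a cluster. These clusters increase to $\Z^2$, and $-\seed_n=\seed_n$. We say that a rule $c$ is \emph{$n$-admissible} if
\begin{equation}\label{eqn-admissible}
\ep\le c(x,A)-c_0(x,A)\le 2\ep\qquad\text{whenever $A\supset\seed_n$ and $x\in\partial A$}.
\end{equation}
The local rule $c_0+\ep$ is $n$-admissible for every $n$.

\subsection{Main results}
\label{sec-results}

For $a>0$ and $\eta\in(0,1/2)$, define the event
\[
\mathcal H=\mathcal H(a,\eta):=\left\{\liminf_{t\to\infty}\frac{\width(A_t)}{t}\ge a\quad\text{and}\quad\limsup_{t\to\infty}\frac{\height(A_t)}{t}\le \eta a\right\},
\]
and let $\mathcal V=\mathcal V(a,\eta)$ be the same event with width and height interchanged. These two events are disjoint.

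\begin{thm}\label{thm-main}
For each $\eta\in(0,1/2)$, there exist $a>0$ and a local rule $c$ on $\Z^2$, invariant under rotation by $\pi/2$, such that the process started from $A_0=\{0\}$ satisfies
\[
\PP(\mathcal H)=\PP(\mathcal V)\ge \tfrac12-\eta .
\]
In particular, $t^{-1}A_t$ does not converge in probability, in the Hausdorff distance, to any deterministic compact set.
\end{thm}

The ratio of height to width has limit superior at most $\eta$ on $\mathcal H$ and limit inferior at least $1/\eta$ on $\mathcal V$. So a deterministic shape cannot be recovered by passing to discrete time or by using a different scale factor. Our second theorem says that the conclusion is stable.

\begin{thm}\label{thm-stable}
The rule $c$ and the number $a$ in Theorem~\ref{thm-main} can be chosen so that the following holds for some $\delta>0$. Let $c'$ be any rule with $\sup|c'-c|\le\delta$. Then for every initial cluster, the process with rule $c'$ satisfies $\PP(\mathcal H)>0$ and $\PP(\mathcal V)>0$.
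\end{thm}

Here $c'$ is not required to be local or to have any symmetry. In particular, for every sufficiently large $R$ the shape theorem fails on a non-empty open set of rules of range $R$. Both theorems will be deduced from the next statement.

\begin{prop}\label{prop-main}
There is a constant $C_0$ such that the following is true for each sufficiently small $v>0$. Start the process from $\seed_n$, with an $n$-admissible rule. With probability tending to $1$ as $n\to\infty$, uniformly in the rule,
\[
\liminf_{t\to\infty}\frac{\width(A_t)}{t}\ge \frac v4\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\height(A_t)}{t}\le C_0v^{5/4}.
\]
\end{prop}

\subsection{Outline}

Section~\ref{sec-general} constructs the process from Poisson clocks, assigns a parent to each new site, and proves two lower bounds on the growth. Section~\ref{sec-clocks} contains the remaining probabilistic estimates, which concern the clocks alone. In Section~\ref{sec-proof} we combine these ingredients, by a deterministic argument, to prove Proposition~\ref{prop-main}, and then deduce the two theorems. Section~\ref{sec-open} contains open problems.

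\section{General results for admissible rules}
\label{sec-general}

From here until Section~\ref{sec-thm-proofs} we fix an $n$-admissible rule $c$. It is convenient to shift time so that growth starts at time $n$, and to set $A_t:=\seed_n$ for all real $t\le n$.

\subsection{Construction from Poisson clocks}

We attach to each $x\in\Z^2$ the following Poisson processes on $\R$, all independent: for each direction $e$, an \emph{$e$-fill clock} of rate $1$ and an \emph{$e$-tip clock} of rate $v$; and a \emph{background clock} of rate $2\ep$, whose points carry independent uniform marks in $[0,1]$. A vacant site $x$ is \emph{born} (added to the cluster) at time $t>n$ in each of the following cases.
\begin{itemize}
\item Its $e$-fill clock rings at time $t$ and it is $e$-sheltered in $A_{t-}$.
\item Its $e$-tip clock rings at time $t$ and it is $e$-exposed in $A_{t-}$.
\item Its background clock rings at time $t$, $x\in\partial A_{t-}$, and the mark is at most $(c-c_0)(x,A_{t-})/(2\ep)$.
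\end{itemize}
By~\eqref{eqn-admissible}, this produces the process with rule $c$. A \emph{ring} is a pair $(x,t)$ such that a clock at $x$ rings at time $t$. Rings of tip and background clocks, and the births that they cause, are called \emph{slow}. At each site, slow rings have rate at most $5v$ and all rings together have rate at most $5$.

\subsection{Parents and lines of descent}

Our first lemma says that filling cannot push the cluster outward in the directions $\ell_a$ for $0\le a\le K$, and that it strictly loses ground in the direction $\ell_J$. Controlling a growth rule by the half-planes that it preserves is a standard device for monotone automata; see~\cite{gg-polygon}.

\begin{lem}\label{lem-parent}
Suppose $x$ is $e$-sheltered in $A$ for some direction $e$. Then there are a site $p\in A$ and a path from $x$ to $p$ in $A\cup\{x\}$ with the following properties.
\begin{enumerate}[(i)]
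\item Each site $w$ of the path, including $x$, satisfies $|w-x|\le K+1$ and $\ell_a(w)\le\ell_a(p)$ for $0\le a\le K$.
\item The loss $q:=\ell_J(p)-\ell_J(x)$ satisfies $q\ge1$, $|x_1-p_1|\le q/J$, and $|x_2-p_2|\le 2q$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $x-e$ and $x+\rho(e)$ belong to $A$. If $e\in\{e_1,-e_2\}$ we can therefore take $p=x-e_1$, and if $e=-e_1$ we can take $p=x+e_2$. In these cases the path is a single step.

If $e=e_2$, let $h$ be the least integer as in Definition~\ref{def-rule} and follow the path $x,\,x+(1,0),\dots,x+(1,h)$. If $h=K$ we stop at $p=x+(1,K)$. Otherwise we make one more step to $p=x+(0,h)$.

In all cases $x-p$ is $(1,0)$, $(-1,-K)$, or $(0,-h)$ with $1\le h<K$. The corresponding losses are $J$, $J$, and $h$. Both assertions follow by inspection.
\end{proof}

\begin{lem}\label{lem-seed}
No site is $e$-sheltered in $\seed_n$, for any direction $e$.
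\end{lem}
\begin{proof}
By Lemma~\ref{lem-parent}(i), a sheltered site $x$ would satisfy $\ell_0(x)\le b$ and $\ell_K(x)\le b$. By symmetry the same would hold for $-x$. Then $x\in\seed_n$, whereas sheltered sites are vacant.
\end{proof}

Each site $x$ born after time $n$ is given a \emph{parent} $p$ and a \emph{link}, which is a path from $x$ to $p$. For a fill birth we take them from Lemma~\ref{lem-parent}. For an $e$-tip birth we take $p=x-e$, and for a background birth we take any occupied neighbor. In these two cases the link is a single step.

The parent of $x$ is occupied strictly before $x$, and the whole link is occupied when $x$ is born. Taking parents repeatedly, we obtain the \emph{ancestors} of $x$, the last of which lies in $\seed_n$.

\subsection{Lower bounds on the growth}

The next two bounds hold whatever the current shape of the cluster. The second is the familiar estimate for growth by nucleation and lateral spreading, as in~\cite{kesten-schonmann}. Let
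\[
\psi(z):=-z_1-Mz_2 .
\]

\begin{lem}\label{lem-lower}
Let $s\ge n$. Outside an event whose probability decays exponentially as $\tau\to\infty$, at a rate depending only on $v$,
\begin{equation}\label{eqn-lower}
\Phi_{s+\tau}(\psi)-\Phi_s(\psi)\ge \frac{v\tau}{2}\qquad\text{and}\qquad\Phi_{s+\tau}(\ell_0)-\Phi_s(\ell_0)\ge \frac{v^{7/4}\tau}{20}.
\end{equation}
\end{lem}
\begin{proof}
Let $z$ maximize $\psi$ over $A_t$, and set $e=-e_1$ and $x=z+e$. For $|j|\le MH$ we have
\[
\psi(x[-H,j])=\psi(x)+MH+j\ge\psi(x)=\psi(z)+1 .
\]
So $x$ is vacant and $e$-exposed. Hence the integer $\Phi_t(\psi)$ always jumps up at rate at least $v$, and its increment dominates a Poisson variable of mean $v\tau$. This gives the first bound.

For the second, let $T:=v^{-7/4}$, so that $\ep vT^2=1$. Consider a time block of length $2T$, and condition on the past. As long as the top row of the cluster stays at the same level, the site just east of its easternmost site is $e_1$-exposed, so the row gains sites at rate at least $v$. Therefore, with probability at least $1/2$, after time $T$ either $\Phi_t(\ell_0)$ has increased or the top row has at least $vT/2$ sites.

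In the latter case each site above this row is born at rate at least $\ep$. One of them is then born within a further time $T$ with probability at least $1-e^{-1/2}\ge1/3$. So in each block $\Phi_t(\ell_0)$ increases with conditional probability at least $1/6$. There are $\lfloor\tau/(2T)\rfloor$ blocks, and a binomial tail bound completes the proof.
\end{proof}

\section{Estimates for the clocks}
\label{sec-clocks}

\subsection{Chains of rings}

A \emph{chain} is a sequence of rings $(x^1,s_1),\dots,(x^m,s_m)$ with $s_1>\dots>s_m$. It is a \emph{trail} if $|x^i-x^{i+1}|\le K+1$ for each $i<m$. The births of a site and of its successive ancestors form a trail. The following first moment bound says that a chain can contain many rings of a slow clock only by moving a long way.

\begin{lem}\label{lem-chain}
Fix $a\in\Z$, $\lambda_1,\lambda_2\in(0,1]$, $u>0$, a site $x$, and a time interval of length $\tau$. Fix also a family of clocks whose total rate at each site is at most $r$. With probability at least $1-e^{-u}$, every chain of $m$ rings of these clocks in this interval with $x^1=x$ satisfies
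\begin{equation}\label{eqn-chain}
m\le\lambda_1\sum_{i<m}|x^i_1-x^{i+1}_1|+\lambda_2\sum_{i<m}|\ell_a(x^i)-\ell_a(x^{i+1})|+\frac{25r\tau}{\lambda_1\lambda_2}+u .
\end{equation}
\end{lem}
\begin{proof}
Write $V_1$ and $V_2$ for the two sums. The expected number of chains through a given sequence of $m$ sites is at most $(r\tau)^m/m!$. The map $z\mapsto(z_1,\ell_a(z))$ is a bijection of $\Z^2$, and $\sum_{d\in\Z}e^{-\lambda|d|}\le3/\lambda$ for $\lambda\in(0,1]$. So the sum of $\exp(m-\lambda_1V_1-\lambda_2V_2)$ over all chains has expectation at most
\[
\sum_{m\ge1}\frac1{m!}\left(\frac{9\exp(1)\,r\tau}{\lambda_1\lambda_2}\right)^m\le\exp\left(\frac{25r\tau}{\lambda_1\lambda_2}\right).
\]
Now apply Markov's inequality.
\end{proof}

Let $C_1:=10^4K^2$. Apply the lemma to all of the clocks, with $r=5$, $a=0$, $\lambda_1=\lambda_2=1/(2K+2)$ and $u=\tau$. For a trail, the first two terms on the right of~\eqref{eqn-chain} add up to at most $m/2$. Hence, for a given site and a given interval of length $\tau$,
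\begin{equation}\label{eqn-trail}
\PP\big(\text{some trail from this site in this interval has more than $C_1\tau/2$ rings}\big)\le e^{-\tau}.
\end{equation}

\subsection{Good points}

We will also need to follow vacant sites backward in time, as one does in the last passage description of corner growth. An \emph{$e$-route} started at time $s_0$ is a sequence of sites $x^0,x^1,\dots$ such that, in the coordinates~\eqref{eqn-local},
\[
x^{r+1}\in\{x^r[0,-1]\}\cup\{x^r[1,h]:0\le h\le K\}.
\]
Its times are defined by letting $s_{r+1}$ be the last time strictly before $s_r$ at which the $e$-fill clock of $x^r$ rings.

A \emph{cell} of side $L\in\{H,2H,4H,\dots\}$ is the intersection of $\Z^2\times\R$ with $L(y+[0,1)^3)$, where $y\in\Z^3$ is called its \emph{index}. Let
\[
\theta:=\frac{1}{16C_1(K+1)^3}.
\]

\begin{defn}\label{def-good}
A cell of side $L$ is \emph{bad} if it contains a point $(z,t)$ for which one of the following holds.
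\begin{enumerate}[(i)]
\item Some trail which starts with $(z,t)$ and has its times in $[t-L,t]$ contains more than $C_1L$ rings, or more than $\theta L$ slow rings.
\item Some route started at time $t$, from a site within distance $(M+1)L$ of $z$, has $s_L<t-C_1L$.
\end{enumerate}
A point of $\Z^2\times\R$ is \emph{good} if it lies in no bad cell of any side.
\end{defn}

\begin{lem}\label{lem-bad}
There is an absolute constant $\kappa>0$ such that any $m$ distinct cells of the same side $L$ are all bad with probability at most $e^{-\kappa Lm}$.
\end{lem}
\begin{proof}
Consider one cell. All trails in (i) lie in a fixed time interval of length $2L$. By~\eqref{eqn-trail}, they all have at most $C_1L$ rings, except with probability $L^2e^{-2L}$. The slow rings of such a trail form a chain of total length at most $(K+1)C_1L$, which starts at one of at most $CL^2$ sites. Apply Lemma~\ref{lem-chain} with $r=5v$, $a=0$, $\lambda_1=\lambda_2=v^{1/3}$ and $u=\theta L/2$. Except with probability $CL^2e^{-\theta L/2}$, the number of slow rings is at most $Cv^{1/3}L+\theta L/2\le\theta L$.

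For a fixed sequence of sites, $s_L$ is a non-decreasing function of $s_0$. So if (ii) holds, then the same route started at the earliest time of the cell has $s_0-s_L>(C_1-1)L$. For this deterministic starting time, $s_0-s_L$ is a sum of $L$ independent exponential variables of mean $1$. There are at most $CL^2(K+2)^L$ choices for the direction and the sites. Hence (ii) has probability at most $CL^2(K+2)^L2^Le^{-(C_1-1)L/2}$.

Since $L\ge H$ is large, one cell is bad with probability at most $e^{-\theta L/4}$. If (i) holds, it holds for a trail with at most $C_1L+1$ rings. So whether a cell is bad is determined by the clocks within space-time distance $CL$ of it. Among any $m$ distinct cells we can therefore find at least $m/C$ for which these events are independent.
\end{proof}

\subsection{A regularity event}

Let $C_2:=25000J$ and $C_*:=32KC_1C_2$. For integers $k\ge-1$ we define
\begin{equation}\label{eqn-scales}
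t_k:=n(1+C_*v)^k,\qquad \tau_k:=t_{k+1}-t_k=C_*vt_k,\qquad I_k:=(t_k,t_{k+1}].
\end{equation}
We take $v$ so small that $t_{k+1}\le\frac43t_{k-1}$.

Let $E_n$ be the event that for every $k\ge0$ the following statements hold for the rings in $[-t_k^2,t_k^2]^2\times I_k$, and that they also hold after rotating the clock configuration by any multiple of $\pi/2$.
\begin{enumerate}[(E1)]
\item Every trail has at most $C_1\tau_k$ rings.
\item Inequality~\eqref{eqn-chain} holds with $\tau=\tau_k$ and $u=\ep\tau_k$, for every chain of each of the following kinds.
\[
\begin{array}{l|c|c|c|c}
\text{rings}&r&a&\lambda_1&\lambda_2\\\hline
\text{slow}&5v&0&1/8&1/(12J)\\
\text{background}&2\ep&0\text{ or }J&\ep^{1/2}&1/(4J)\\
e_2\text{-tip}&v&J&J^{-1/2}&1/4
\end{array}
\]
\item For every trail, the sides of the bad cells which contain at least one of its rings add up to at most $v^{3/2}\tau_k$.
\end{enumerate}

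Condition (E3) is a bound of greedy lattice animal type; cf.~\cite{cggk}.

\begin{lem}\label{lem-regular}
We have $\PP(E_n)\to1$ as $n\to\infty$.
\end{lem}
\begin{proof}
Fix $k$ and write $\tau=\tau_k$. By~\eqref{eqn-trail}, Lemma~\ref{lem-chain}, and a union bound over starting sites, (E1) and (E2) hold except with probability $Ct_k^4e^{-\ep\tau}$.

Next consider sequences of $m\ge1$ distinct bad cells of a common side $L$, the first of which meets $[-t_k^2,t_k^2]^2\times I_k$. Let $V$ be the sum of the $\ell^1$ distances between consecutive indices. By Lemma~\ref{lem-bad}, the sum of $\exp(\kappa Lm/2-V)$ over all $L$ and all such sequences has expectation at most
\[
Ct_k^5\sum_L\sum_{m\ge1}\big(27e^{-\kappa L/2}\big)^m\le Ct_k^5 .
\]
So, except with probability $Ct_k^5e^{-\sqrt\tau}$, every such sequence satisfies $\kappa Lm/2\le V+\sqrt\tau$.

Assume this and (E1). Given a trail, list the $m_L$ bad cells of side $L$ which it visits, in the order of first visits. The trail has spatial length at most $C\tau$ and duration at most $\tau$, so $V\le C\tau/L+3m_L$. Since $\kappa L\ge12$, we obtain
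\[
Lm_L\le C\left(\tau/L+\sqrt\tau\right).
\]
In particular $m_L=0$ unless $L\le C\sqrt\tau$. Summing over the remaining sides gives
\[
\sum_LLm_L\le C\tau/H+C\sqrt\tau\log\tau\le v^{3/2}\tau ,
\]
because $H\ge v^{-2}$ and $\tau\ge C_*vn$ is large. This is (E3). The sum of all the error probabilities over $k\ge0$ and over the four rotations tends to $0$ as $n\to\infty$.
\end{proof}

\section{Proof of symmetry breaking results}
\label{sec-proof}

In Sections~\ref{sec-records}--\ref{sec-induction} we work on the event $E_n$. We measure the cluster at time $t_k$, $k\ge-1$, by its northern, southern and western extents and by two tilted support functions:
\begin{gather*}
N_k:=\max_{z\in A_{t_k}}z_2,\qquad S_k:=\max_{z\in A_{t_k}}(-z_2),\qquad W_k:=\max_{z\in A_{t_k}}(-z_1),\\
X_k:=\frac{\Phi_{t_k}(\ell_J)}{J}=\max_{z\in A_{t_k}}\Big(\frac{z_2}{J}-z_1\Big),\qquad P_k:=\Phi_{t_k}(\psi).
\end{gather*}
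If the north-west corner of the bounding box were occupied, $X_k$ would equal $W_k+N_k/J$. Our aim is to show that $X_k$ never gets much larger than $W_k$.

The proof has three steps. In Section~\ref{sec-records} we show that $N_k$ and $X_k$ grow slowly unless a tip sets a record at a good point. In Section~\ref{sec-screen} we show that such a tip must be close to a side of the bounding box. Section~\ref{sec-induction} combines these facts by induction on $k$.

\subsection{Growth estimates via records}
\label{sec-records}

We start with a bound which holds regardless of the state of the cluster.

\begin{lem}\label{lem-apriori}
For each $k\ge0$, we have $X_{k+1}-X_k\le C_2v\tau_k$, and $|z|\le2C_2vt_k$ for all $z\in A_{t_k}$.
\end{lem}
\begin{proof}
We prove by induction that
\begin{equation}\label{eqn-four}
\Phi_{t_k}(\ell_J\circ\rho^i)\le C_2Jvt_k,\qquad i=0,1,2,3,
\end{equation}
and obtain the bound on the increment along the way. For $k=0$ this holds because $|z|\le2b\le vn$ on $\seed_n$. Since $\ell_J(z)^2+\ell_J(\rho z)^2=(1+J^2)(z_1^2+z_2^2)$, the bound~\eqref{eqn-four} implies $|z|\le2C_2vt_k\le t_k$ on $A_{t_k}$.

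Assume~\eqref{eqn-four}, and suppose that $X_{k+1}>X_k$. Let $z^0$ maximize $\ell_J$ over $A_{t_{k+1}}$, and let $z^1,z^2,\dots$ be its successive ancestors. Let $z^{m+1}$ be the first of these in $A_{t_k}$. The births of $z^0,\dots,z^m$ form a trail with times in $I_k$. Any final piece of this trail with at most $C_1\tau_k+1$ rings lies in $[-t_k^2,t_k^2]^2$. So by (E1) the whole trail has at most $C_1\tau_k$ rings and lies in this box.

Let $\sigma$ be the number of slow births in the trail. Each of them raises $\ell_J$ by at most $J$, relative to the parent. Since $\ell_J(z^0)>\ell_J(z^{m+1})$, the losses of the fill births add up to at most $J\sigma$. Lemma~\ref{lem-parent}(ii) now gives
\[
\sum_{i\le m}|z^i_1-z^{i+1}_1|\le2\sigma,\qquad\sum_{i\le m}|z^i_2-z^{i+1}_2|\le3J\sigma .
\]
By the triangle inequality, the same bounds hold for the chain formed by the slow births. The first line of (E2) yields $\sigma\le\sigma/4+\sigma/4+12000Jv\tau_k+\ep\tau_k$. Hence
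\begin{equation}\label{eqn-sigma}
\sigma\le C_2v\tau_k\qquad\text{and}\qquad\sum_{i\le m}|z^i_1-z^{i+1}_1|\le2C_2v\tau_k .
\end{equation}
Finally, $J(X_{k+1}-X_k)\le\ell_J(z^0)-\ell_J(z^{m+1})\le J\sigma$, which is the claimed bound on the increment.

This argument did not use the form of the initial cluster. It therefore applies in each of the four rotated frames, with parents defined in that frame, and gives~\eqref{eqn-four} for $k+1$.
\end{proof}

Let $a\in\{0,J\}$. A site $z$ born during $I_k$ is an \emph{$\ell_a$-record} if $\ell_a(z)>\ell_a(w)$ whenever $w\in A_{t_k}$ or $w$ is an ancestor of $z$. By Lemma~\ref{lem-parent}(i), records are slow births. More precisely, an $\ell_0$-record is a background or $e_2$-tip birth, and an $\ell_J$-record is a background, $e_2$-tip, or $(-e_1)$-tip birth. A record $z$ born at time $t$ is called \emph{good} if $(z,t)$ is good.

\begin{lem}\label{lem-records}
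There is a constant $C_3$ such that the following holds for each $k\ge0$.
\begin{enumerate}[(i)]
\item If no good $\ell_0$-record is born from an $e_2$-tip clock during $I_k$, then $N_{k+1}-N_k\le C_3v^{5/4}\tau_k$.
\item If no good $\ell_J$-record is born from a $(-e_1)$-tip clock during $I_k$, then $X_{k+1}-X_k\le v\tau_k/4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a=0$ in case (i) and $a=J$ in case (ii). Write $\tau=\tau_k$ and $G:=\Phi_{t_{k+1}}(\ell_a)-\Phi_{t_k}(\ell_a)$. We may assume $G>0$. As in the previous proof, a maximizer of $\ell_a$ over $A_{t_{k+1}}$ and those of its ancestors born during $I_k$ form a trail of at most $C_1\tau$ rings in $[-t_k^2,t_k^2]^2$. We only consider the $\ell_a$-records on this trail.

In order of birth, their values of $\ell_a$ increase strictly, from above $\Phi_{t_k}(\ell_a)$ up to $\Phi_{t_{k+1}}(\ell_a)$. This has two consequences. First, for any chain consisting of these records, the second sum in~\eqref{eqn-chain} is at most $G$. Second, $G$ is at most the sum, over the records, of the amount by which $\ell_a$ exceeds its value at the parent. This amount is always at most $J$, and it equals $1$ for an $e_2$-tip birth.

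By the second line of (E2), the number $B$ of background records satisfies
\[
B\le\ep^{1/2}(K+1)C_1\tau+\frac{G}{4J}+200J\ep^{1/2}\tau+\ep\tau\le\frac{G}{4J}+Cv^{5/4}\tau .
\]
The function $\ell_a$ takes at most $(J+1)L$ values on a cell of side $L$. So by (E3), at most $(J+1)v^{3/2}\tau$ of the records are not good. Together, the background records and those which are not good contribute at most $G/4+Cv^{5/4}\tau$ to our bound on $G$. In case (i) there are no other records, and the claim follows.

In case (ii) all other records are $e_2$-tip births. By~\eqref{eqn-sigma} and the third line of (E2), their number is at most
\[
J^{-1/2}\cdot2C_2v\tau+\frac G4+100J^{1/2}v\tau+\ep\tau\le\frac G4+6\cdot10^4J^{1/2}v\tau .
\]
Therefore $G\le G/2+6\cdot10^4J^{1/2}v\tau+Cv^{5/4}\tau$. Since $J^{1/2}=10^6$,
\[
X_{k+1}-X_k=G/J\le0.12\,v\tau+Cv^{5/4}\tau\le v\tau/4 .\qedhere
\]
\end{proof}

\subsection{Screening of tips}
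\label{sec-screen}

The next lemma is the heart of the proof. It says that a north-moving tip can set a good record only if it is essentially at least as far west as the entire cluster was a short time before. Likewise, a west-moving tip can do so only if it is essentially at least as far south. See the right panel of Figure~\ref{fig}.

\begin{lem}\label{lem-screen}
Let $k\ge0$ and let $z$ be born during $I_k$.
\begin{enumerate}[(i)]
\item If $z$ is a good $\ell_0$-record born from its $e_2$-tip clock, then $-z_1>W_{k-1}-H$.
\item If $z$ is a good $\ell_J$-record born from its $(-e_1)$-tip clock, then $-z_2>S_{k-1}-H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e=e_2$ in case (i) and $e=-e_1$ in case (ii), and let $t$ be the birth time of $z$. We write each site as $w=z[i,j]$, call $i$ its \emph{column} and $j$ its \emph{level}, and define
\[
D(w):=Ki-j .
\]
Let $z^0=z$, let $z^1,z^2,\dots$ be its successive ancestors, and let $\Gamma$ be the union of the links of those $z^m$ which are not in $\seed_n$. The set
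\[
\Lambda:=\Gamma\cup A_{t_{k-1}}
\]
is a connected subset of $A_t$ containing $z$. In both cases, it suffices to show that every site of $\Lambda$ has column $i>-H$.

Since $z$ is a record, Lemma~\ref{lem-parent}(i) shows that it maximizes $\ell_0$ over $\Lambda$ in case (i), and $\ell_J$ in case (ii). In local coordinates, every site of $\Lambda$ satisfies $j\le0$ in case (i) and $i+Jj\le0$ in case (ii). In either case,
\begin{equation}\label{eqn-region}
z[i,j]\in\Lambda\ \text{ and }\ i\ge-H\qquad\Longrightarrow\qquad j\le H .
\end{equation}

\medskip\noindent\textit{Step 1: sites of $\Lambda$ with large $D$ are old.} We claim that
\begin{equation}\label{eqn-old}
w\in\Lambda\ \text{ and }\ D(w)\ge H\qquad\Longrightarrow\qquad w\in A_{t-4C_1D(w)} .
\end{equation}
Write $D=D(w)$. If $w\in A_{t_{k-1}}$, then Lemma~\ref{lem-apriori} gives $D\le K|w-z|\le4KC_2vt_{k+1}\le8KC_2vt_{k-1}$. By the choice of $C_*$ we have $4C_1D\le\tau_{k-1}\le t-t_{k-1}$, which proves the claim in this case.

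Now let $w$ lie on the link of $z^m$, and suppose that $w\notin A_{t-4C_1D}$. Then $z^0,\dots,z^m$ were all born in $[t-4C_1D,t]$. Let $\sigma\ge1$ be the number of slow births among them. The point $(z,t)$ lies in a cell of side $L\in[4C_1D,8C_1D)$, and this cell is not bad. Hence
\begin{equation}\label{eqn-few}
\sigma\le\theta L\le\frac{D}{2(K+1)^3}.
\end{equation}
In case (i) we have $D=\ell_K(z)-\ell_K(w)$. Fill births do not raise $\ell_K$, slow births raise it by at most $K$, and $|w-z^m|\le K+1$. So $D\le K\sigma+K(K+1)$.

In case (ii) we have $\ell_J(z^0)>\ell_J(z^{m+1})$. Each fill birth has loss at least $1$, so there are at most $J\sigma$ of them among $z^0,\dots,z^m$. So $D\le K|w-z|\le K(K+1)(J+1)\sigma$.

In both cases $D\le(K+1)^3\sigma$, which contradicts~\eqref{eqn-few}. This proves~\eqref{eqn-old}.

\medskip\noindent\textit{Step 2: a vacant route.} We construct an $e$-route such that $x^r$ is vacant at time $s_r$ for every $r$. Let $x^0:=z[-H,-MH]$ and $s_0:=t$. This site is vacant because $z$ was $e$-exposed.

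Given $x^r$ and $s_r$, recall that $s_{r+1}$ is the previous ring of the $e$-fill clock at $x^r$. The site $x^r$ is not $e$-sheltered in $A_{s_{r+1}}$. For $s_{r+1}>n$ this holds because $x^r$ was not born at that ring, and for $s_{r+1}\le n$ it holds by Lemma~\ref{lem-seed}. There are two possibilities.
\begin{itemize}
\item If $x^r[0,-1]$ is vacant at time $s_{r+1}$, we take it as $x^{r+1}$. We call this a \emph{down move}.
\item Otherwise, let $h\ge0$ be least such that $x^r[1,h]$ is vacant at time $s_{r+1}$. Since $x^r$ is not sheltered, $h\le K$, and the sites $x^r[0,j]$ with $1\le j<h$ are also vacant at this time. We set $x^{r+1}:=x^r[1,h]$. We call this a \emph{side move}, and we call the sites $x^r[0,j]$, $1\le j<h$, its \emph{intermediate sites}.
\end{itemize}
Let $\gamma$ be the set of all the sites $x^r$ and all intermediate sites.

\medskip\noindent\textit{Step 3: $\gamma$ is disjoint from $\Lambda$.} Let $w$ be $x^r$ or an intermediate site of the move from $x^r$. Then $w$ is vacant at time $s_{r+1}$. Suppose that the first $r$ moves consist of $p$ down moves and $q$ side moves, so that $w$ is in column $q-H$. We have $D(x^0)=3KH$. A down move raises $D$ by $1$ and a side move does not lower it. Hence
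\begin{equation}\label{eqn-D}
D(w)\ge3KH+p-K\ge2KH+p .
\end{equation}
Suppose that $w\in\Lambda$. By~\eqref{eqn-region} and~\eqref{eqn-D},
\[
D(w)\ge Kq-(K+1)H\ge Kq-D(w),
\]
so $q\le D(w)$. It follows that $r+1=p+q+1\le2D(w)$. The cell of side $L\in[2D(w),4D(w))$ containing $(z,t)$ is not bad, and $|x^0-z|\le(M+1)L$. So
\[
s_{r+1}\ge s_L\ge t-C_1L\ge t-4C_1D(w).
\]
Thus $w$ is vacant at time $t-4C_1D(w)$, contrary to~\eqref{eqn-old}.

\medskip\noindent\textit{Step 4: separation.} Let $\beta:=\gamma\cup\{z[-H,j]:j\ge-MH\}$. The added half-line is also disjoint from $\Lambda$. For $|j|\le MH$ this is because $z$ was exposed, and for $j>MH$ it follows from~\eqref{eqn-region}.

The columns met by $\beta$ are those with $-H\le i\le i_*$, for some $i_*\le\infty$, and $\beta$ meets each of them in an interval. The first interval is unbounded above. If $i_*<\infty$, the last interval is unbounded below. Any two consecutive intervals contain sites whose levels differ by at most $1$.

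Let $U$ consist of the sites lying strictly above these intervals, together with all sites in columns $i>i_*$. By the previous paragraph, $U$ is contained in the columns $i>-H$, and every neighbor of a site of $U$ belongs to $U\cup\beta$. By~\eqref{eqn-D}, any site of $\beta$ in column $0$ has negative level, so $z\in U$. Since $\Lambda$ is connected, contains $z$, and avoids $\beta$, we conclude that $\Lambda\subset U$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}
\label{sec-induction}

The reflected process $\{-A_t\}$ also starts from $\seed_n$ and has an $n$-admissible rule, and $E_n$ is invariant under $z\mapsto-z$. So all of our lemmas apply to this process as well.

Let $F_n$ be the event that~\eqref{eqn-lower} holds with $s=t_k$ and $\tau=\tau_k$, for all $k\ge0$ and for both $\{A_t\}$ and $\{-A_t\}$. By Lemmas~\ref{lem-lower} and~\ref{lem-regular}, $\PP(E_n\cap F_n)\to1$ uniformly in the rule. Assume that $E_n\cap F_n$ occurs. Since $N_0=b\ge v^{7/4}n$, for all $k\ge0$ we have
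\begin{equation}\label{eqn-F}
P_{k+1}-P_k\ge\frac{v\tau_k}{2}\qquad\text{and}\qquad N_k\ge\frac{v^{7/4}t_k}{20}.
\end{equation}

Considering a maximizer of $\psi$ shows that $W_k\ge P_k-MS_k$. Consequently
\begin{equation}\label{eqn-Q}
X_k-W_k\le Q_k,\qquad\text{where}\quad Q_k:=X_k-P_k+MS_k .
\end{equation}
We claim that for all $k\ge0$, for both $\{A_t\}$ and $\{-A_t\}$,
\begin{equation}\label{eqn-induct}
N_k-N_{k-1}\le C_3v^{5/4}\tau_{k-1}\qquad\text{and}\qquad Q_k\le(C_2+1)v\tau_k .
\end{equation}
The first inequality for the reflected process is the same bound for $S_k-S_{k-1}$.

We have $A_{t_{-1}}=A_{t_0}=\seed_n$. On $\seed_n$ we have $-z_1\le(b-z_2)/K$, so $z_2/J-z_1\le(b+z_2)/K\le2b/K$. Moreover $S_0=b$, and $(-2b/K,-b)\in\seed_n$ gives $P_0\ge2b/K+Mb$. Hence $Q_{-1}=Q_0\le0$. So~\eqref{eqn-induct} holds for $k=0$, and its second inequality also holds for $k=-1$. Now let $k\ge0$ and assume~\eqref{eqn-induct} up to $k$.

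\medskip\noindent\textit{The north side grows slowly.} Suppose that a good $\ell_0$-record $z$ is born from an $e_2$-tip clock during $I_k$. Then $z_2>N_k$, so Lemma~\ref{lem-screen}(i) gives
\[
X_{k+1}\ge\frac{z_2}{J}-z_1>\frac{N_k}{J}+W_{k-1}-H .
\]
On the other hand, by Lemma~\ref{lem-apriori}, \eqref{eqn-Q}, and the bound on $Q_{k-1}$,
\[
X_{k+1}\le X_{k-1}+2C_2v\tau_k\le W_{k-1}+(3C_2+1)v\tau_k .
\]
Since $\tau_k=C_*vt_k$, we obtain $N_k\le JH+Cv^2t_k$. For small $v$ and large $n$ this contradicts~\eqref{eqn-F}. So there is no such record, and Lemma~\ref{lem-records}(i) gives $N_{k+1}-N_k\le C_3v^{5/4}\tau_k$. The same argument for the reflected process gives $S_{k+1}-S_k\le C_3v^{5/4}\tau_k$.

\medskip\noindent\textit{The north-west corner stays empty.} First suppose that no good $\ell_J$-record is born from a $(-e_1)$-tip clock during $I_k$. By Lemma~\ref{lem-records}(ii) and~\eqref{eqn-F},
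\[
Q_{k+1}-Q_k\le\frac{v\tau_k}{4}-\frac{v\tau_k}{2}+MC_3v^{5/4}\tau_k\le0 .
\]
Next suppose that there is such a record $z$. By Lemma~\ref{lem-screen}(ii), $-z_2>S_{k-1}-H\ge b-H\ge0$. Since $z_2/J-z_1>X_k$, it follows that $-z_1>X_k$. Therefore
\[
P_{k+1}\ge\psi(z)>X_k+MS_{k-1}-MH ,
\]
and so
\begin{align*}
Q_{k+1}&\le(X_{k+1}-X_k)+M(S_{k+1}-S_{k-1})+MH\\
&\le C_2v\tau_k+2MC_3v^{5/4}\tau_k+MH\le(C_2+1)v\tau_k .
\end{align*}
In both cases $Q_{k+1}\le(C_2+1)v\tau_{k+1}$. The reflected process is treated in the same way, and the induction is complete.

\medskip
Summing~\eqref{eqn-induct} and~\eqref{eqn-F} over $k$, we find that
\[
\max(N_k,S_k)\le b+C_3v^{5/4}t_k,\qquad W_k\ge P_k-MS_k\ge\frac v2(t_k-n)-Mb-MC_3v^{5/4}t_k .
\]
For small $v$ the second bound gives $\liminf_kW_k/t_k\ge v/3$. For $t\in I_k$ we have $\width(A_t)\ge W_k$ and $\height(A_t)\le N_{k+1}+S_{k+1}$. Since $t_{k+1}\le\frac43t_k$, the proposition follows with $C_0=3C_3$.\qed

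\subsection{Proof of Theorems~\ref{thm-main} and~\ref{thm-stable}}
\label{sec-thm-proofs}

Proposition~\ref{prop-main} already shows that the rule $c_0+\ep$ has no deterministic limit shape, because the process reaches each of $\seed_n$ and $\rho\seed_n$ with positive probability. To get probabilities close to $1/2$, we add a term which steers small clusters toward these two sets.

Given $\eta$, fix $v$ so small that Proposition~\ref{prop-main} holds and $C_0v^{5/4}\le\eta v/4$. Let $a:=v/4$, so that the event in the proposition is contained in $\mathcal H$. Then fix $n$ so large that this event has probability at least $1-\eta$ for every $n$-admissible rule. Call a cluster \emph{small} if it is contained in a translate of $\seed_n$ or of $\rho\seed_n$. For $\alpha>0$, let
\[
c(x,A):=c_0(x,A)+\tfrac32\ep+\alpha\,\mathbf 1\{A\cup\{x\}\text{ is small}\}.
\]
This rule is invariant under $\rho$, because $\rho^2\seed_n=\seed_n$. It is local, because the set $A\cup\{x\}$ is connected, so whether it is small can be decided from its sites within distance $\operatorname{diam}(\seed_n)+1$ of $x$. The last term vanishes once $\#A\ge\#\seed_n$, so $c$ is $n$-admissible for every $\alpha$.

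\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $A$ be a small cluster with $\#A<\#\seed_n$. Since $\seed_n$ is connected, there is an $x\in\partial A$ for which $A\cup\{x\}$ is small, and this site is added at rate at least $\alpha$. The total rate of additions which make the cluster not small is at most $20\#\seed_n$.

So if $\alpha$ is large enough, the process started from $\{0\}$ reaches a translate of $\seed_n$ or of $\rho\seed_n$ with probability at least $1-\eta$. By the strong Markov property, the invariance of $c$, and Proposition~\ref{prop-main}, we get $\PP(\mathcal H\cup\mathcal V)\ge1-2\eta$. Rotation invariance gives $\PP(\mathcal H)=\PP(\mathcal V)$, which proves the first assertion.

If $t^{-1}A_t$ converged in probability to a deterministic compact set, then $\width(A_t)/t$ would converge in probability to a constant. This constant would be at least $a$ because $\PP(\mathcal H)>0$, and at most $\eta a$ because $\PP(\mathcal V)>0$. This is impossible.
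\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stable}]
Take $\delta=\ep/2$. Every rule $c'$ with $\sup|c'-c|\le\delta$ is $n'$-admissible for all $n'\ge n$. Choose $n'\ge n$ so large that $\seed_{n'}$ contains the initial cluster and the event in Proposition~\ref{prop-main} has positive probability. Since all rates are positive, the process equals $\seed_{n'}$ at some time with positive probability. The strong Markov property then gives $\PP(\mathcal H)>0$.

The rotated rule is also within $\delta$ of $c$. Applying the same argument to the rotated process gives $\PP(\mathcal V)>0$.
\end{proof}

\section{Open problems}
\label{sec-open}

Our results leave the following questions unanswered.
\begin{enumerate}
\item Is there a local rule without a deterministic limit shape on $\Z^d$ for $d\ge3$? The proof of Lemma~\ref{lem-screen} depends on planarity.
\item Our rule distinguishes clockwise from counterclockwise. Is there an example which is also invariant under reflections? How small can the range be?
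\item For the rule $c_0+\ep$ with $v$ small, is $\PP(\mathcal H\cup\mathcal V)=1$? Does $t^{-1}A_t$ converge on each of these events?
\item Is there a local rule for which, with positive probability, $t^{-1}A_t$ does not converge at all?
\item The ratio of the largest to the smallest rate in our examples is very large. Does the shape theorem hold for all rules of a given range which are sufficiently close to a constant?
\end{enumerate}

\end{document}
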